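\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{On diffeomorphisms with bounded derivatives\\ that are not isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract.} We show that a diffeomorphism whose iterates have uniformly bounded derivatives need not be an isometry in any of the usual senses. On every torus of dimension at least two, there is a minimal real-analytic example that is not $C^1$ conjugate to a translation. Thus Herman's criterion for $C^1$ linearization holds only on the circle. A second analytic example preserves no continuous Riemannian metric. On every sphere of dimension at least five, there is a $C^\infty$ example that is not even topologically conjugate to an isometry. All the examples preserve volume. The last one is a limit of elements of circle actions that are more and more knotted, have uniformly bounded derivatives, and agree on large finite subgroups.
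\end{small}

\tableofcontents

\section{Introduction}

A recurring principle in dynamics is that a bounded system preserves a geometric structure. A bounded group of matrices preserves an inner product. A uniformly quasiconformal group preserves a measurable conformal structure \cite{Su,Tu}. A bounded linear cocycle over a minimal system preserves a continuous field of inner products \cite{CNP}. This paper tests the principle on the derivative of a single diffeomorphism.

Let $M$ be a closed connected Riemannian manifold. We call a diffeomorphism $f$ of $M$ {\em bounded} if
$$\sup_{m\in\Z}\|Df^m\|<\infty,$$
where $\|Df\|$ is the maximum over $M$ of the operator norm. By an {\em isometry} we always mean an isometry of some closed $C^\infty$ Riemannian manifold. The problem is to decide whether a bounded diffeomorphism must
\begin{enumerate}
\item[(1)] be $C^1$ conjugate to an isometry, at least when it is minimal;
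\item[(2)] preserve a continuous Riemannian metric;
\item[(3)] be topologically conjugate to an isometry.
\end{enumerate}
If the second derivatives of the iterates are bounded too, then all three statements hold. Indeed, the closure of $\{f^m\}$ is then a compact group of $C^1$ diffeomorphisms, and the theorems of Bochner and Montgomery \cite[Chapter V]{MZ} and of Palais \cite{Pal} apply. A bound on first derivatives is the borderline case that this argument misses. The problem is the case of one diffeomorphism in the comparison between Riemannian foliations and foliations with equicontinuous or uniformly Lipschitz holonomy, proposed by Ghys \cite{Gh} and studied by Kellum \cite{Ke}. The list (1)--(3) is our formulation of it, and we know of no earlier answer. We show that all three statements are false.

\head{Herman's criterion on tori.} A $C^1$ circle diffeomorphism with irrational rotation number is $C^1$ conjugate to a rotation if and only if it is bounded. This consequence of the Gottschalk-Hedlund theorem is a basic step in Herman's linearization theory \cite[Chapter IV]{He}. It fails on $\T^d=\R^d/\Z^d$ as soon as $d\geq2$.

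\head{Theorem A } {\em For every $d\geq2$ and $\varepsilon>0$, there is a minimal, real-analytic, volume-preserving diffeomorphism $f$ of $\T^d$ with $\sup_m\|Df^m\|\leq1+\varepsilon$ and with the following property. If a homeomorphism conjugates $f$ to a translation, then neither it nor its inverse is $C^1$ on any nonempty open set. Moreover, $f$ preserves a continuous Riemannian metric but no H\"older continuous one.}

\bigskip

This should be compared with the example of Calabi and Hartman \cite{CH} of a nondifferentiable isometry between two continuous Riemannian metrics. In Theorem A, a continuous metric has a transitive torus of distance-preserving maps, a dense subgroup of this torus consists of analytic maps, and the action is still not $C^1$.

\head{Continuous invariant metrics.} For a minimal diffeomorphism of a torus, statement (2) follows from a theorem of Coronel, Navas and Ponce \cite[Theorem A]{CNP}. They also show that minimality cannot be dropped from their result on general cocycles of isometries. It cannot be dropped for derivative cocycles either.

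\head{Theorem B } {\em For every $d\geq2$ and $\varepsilon>0$, there are a real-analytic, volume-preserving diffeomorphism $f$ of $\T^d$ with $\sup_m\|Df^m\|\leq1+\varepsilon$ and a dense set $X\subset\T^d$ such that every $f$-invariant field of norms on the tangent spaces is discontinuous at each point of $X$. In particular, $f$ preserves no continuous Riemannian or Finsler metric.}

\head{Topological conjugacy.} The preceding examples are bi-Lipschitz conjugate to translations. On $S^2$, statement (3) holds by Ker\'ekj\'art\'o's theorem (see \cite{Ko}). In higher dimension there is a topological obstruction.

\head{Theorem C } {\em For every $d\geq5$, there are bounded, volume-preserving $C^\infty$ diffeomorphisms of $S^d$, arbitrarily $C^\infty$ close to the identity, no nonzero iterate of which is topologically conjugate to an isometry.}

\bigskip

Wild actions of compact groups by homeomorphisms have been known since Bing \cite{Bi}. They do not directly give such examples, since a periodic diffeomorphism is always an isometry. In Theorem C, the closure of $\{f^m\}$ is a circle of bi-Lipschitz homeomorphisms. All the maps $f^m$ are smooth, but the fixed set of the involution in this circle is knotted infinitely many times. We do not decide statement (3) in dimensions $3$ and $4$, or for analytic maps.

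\head{What boundedness does imply.} Theorems A and B are sharp, as the next statement shows. We claim no novelty for it. Its first part combines the center construction of \cite{Su,Tu} with the oscillation argument of \cite{CNP}. Its second part rests on a simple case of Berestovskii's description of homogeneous length metrics \cite{Be}; compare also \cite{Ke}.

\head{Theorem D } {\em A bounded $C^1$ diffeomorphism preserves a field of inner products that is uniformly equivalent to a Riemannian metric and is continuous at every point of a dense $G_\delta$ set. If it has a dense orbit, then this field is continuous, and the diffeomorphism is bi-Lipschitz conjugate to a translation of a torus.}

\section{Statement of the Approximation Theorem and proof of Theorems A and B}

The three examples come from one general statement. It is a version of the Anosov-Katok method \cite{AK,FH} in which the approximating actions have a common derivative bound and need not be conjugate to one another.

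Let $K$ be a torus, and let $\Lambda\subset K$ be a dense subgroup consisting of elements of finite order. Let $\G$ be a completely metrizable topological group of diffeomorphisms of $M$ whose topology is at least as fine as the $C^1$ topology. An {\em action in $\G$} is a continuous homomorphism $t\mapsto\varphi_t$ from $K$ to $\G$. We write $d_0$ and $d_1$ for the $C^0$ and $C^1$ distances between maps.

An {\em $L$-bounded scheme} consists of a set of {\em stages}, a relation $s\to s'$ between stages, and an action $\varphi^s$ in $\G$ for each stage $s$. We require that $\|D\varphi^s_t\|\leq L$ for all $s$ and $t$, and that:
\begin{itemize}
\item[$(*)$] for every stage $s$, finite subgroup $F\subset\Lambda$ and $\delta>0$, there is a stage $s'$ with $s\to s'$ such that $\varphi^{s'}_t=\varphi^s_t$ for $t\in F$ and $d_0(\varphi^{s'}_t,\varphi^s_t)<\delta$ for all $t\in K$.
\end{itemize}

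\head{Approximation Theorem } {\em Consider an $L$-bounded scheme, a stage $s_0$, and a neighborhood $U$ of the identity in $\G$. There is a chain $s_0\to s_1\to\cdots$ whose actions $\varphi^n:=\varphi^{s_n}$ converge uniformly to a continuous action $\varphi$ of $K$ on $M$, and there is $\alpha\in K$ generating a dense subgroup, such that $f:=\varphi_\alpha$ satisfies:
\begin{enumerate}
\item[(i)] $f\in U$, and $\|Df^m\|\leq L$ for all $m\in\Z$;
\item[(ii)] for every $n\geq1$ and $t\in K$, there is $m\in\Z$ with $d_1(f^m,\varphi^n_t)<1/n$.
\end{enumerate}}

The proof is given in \S\ref{s-approx}. In this section we apply the theorem on $\T^2$, and we indicate the change needed for $\T^d$ at the end.

Let $\G$ be the group of biholomorphisms of $\C^2/\Z^2$ that preserve $\T^2$ and its area form. We give it the topology of locally uniform convergence of maps and their inverses. It is completely metrizable, and by Cauchy's estimates convergence in $\G$ implies $C^1$ convergence on $\T^2$. Denote by $R_t$ the translation by $t$, and put
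$$\varphi^h_t:=hR_th^{-1}\qquad(h\in\G).$$
Since $h$ preserves area, $\|Dh^{-1}\|=\|Dh\|$. Hence $\|D\varphi^h_t\|\leq\|Dh\|^2$.

We call a matrix $P$ an {\em essential value} of $f$ at $x$ if there are points $y_k$ and integers $m_k$ such that
$$y_k\to x,\qquad f^{m_k}(y_k)\to x,\qquad Df^{m_k}(y_k)\to P.$$
This is the usual notion for topological cocycles (see \cite{At}). We will create essential values with the help of {\em models}. A model is a diffeomorphism $\gamma$ of $\R^2$ that fixes $0$ and is the time-one map of a smooth autonomous Hamiltonian with compact support in the open unit disc.

\begin{example}\label{e-spiral}
{\em For every $\eta>0$, there is a model with $D\gamma(0)=-\Id$ and $\|D\gamma\|\leq1+\eta$. This is the classical slow spiral (see for instance \cite{FrHe}). Since $\int_0^1dr/r=\infty$, there is a smooth function $\vartheta$ that equals $\pi$ near $0$, vanishes near $[1,\infty)$, and satisfies $|r\vartheta'(r)|\leq\eta$. The map $\gamma(z)=e^{i\vartheta(|z|)}z$ is generated by a radial Hamiltonian. In polar orthonormal frames, its derivative is a shear with parameter $r\vartheta'(r)$.}
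\end{example}

\begin{example}\label{e-saddle}
{\em For every $\eta>0$, there is a model with $\tr D\gamma(0)>2$ and $\|D\gamma\|\leq1+\eta$. Take a small multiple of a Hamiltonian that equals $x_1x_2$ near the origin.}
\end{example}

\begin{lemma}\label{l-step}
Let $h\in\G$ satisfy $\|Dh\|<\lambda$. Let $F\subset\T^2$ be a finite subgroup, $\gamma$ a model, and $c\in\T^2$ a point such that
$$\|Dh(b)\|\,\|D\gamma\|<\lambda\qquad\mbox{for all }b\in c+F.$$
Let $C$ be a compact set disjoint from $c+F$, and let $\delta>0$. Then there is $h'\in\G$ such that $\varphi^{h'}_t=\varphi^h_t$ for $t\in F$ and:
\begin{enumerate}
\item[(a)] $\|Dh'\|<\lambda$, and $\|Dh'(x)-Dh(x)\|<\delta$ for $x\in C$;
\item[(b)] $d_0(h',h)<\delta$, and $d_0(\varphi^{h'}_t,\varphi^h_t)<\delta$ for all $t\in\T^2$;
\item[(c)] for some $t\in\T\times\{0\}$ and $y\in\T^2$, both $y$ and $\varphi^{h'}_t(y)$ lie at distance less than $\delta$ from $h(c)$, and $|\tr D\varphi^{h'}_t(y)-\tr D\gamma(0)|<\delta$.
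\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} For small $r>0$, define $g_r(x):=b+r\gamma((x-b)/r)$ on the disc of radius $r$ about each $b\in c+F$, and $g_r(x):=x$ elsewhere. This is the time-one map of a smooth $F$-invariant Hamiltonian. Put $h_r:=hg_r$.

Outside the discs, $Dh_r=Dh$. Inside them, as $r\to0$,
$$\|Dh_r(x)\|\leq\Big(\max_{b\in c+F}\|Dh(b)\|+o(1)\Big)\|D\gamma\|.$$
Moreover, $g_r^{\pm1}\to\Id$ uniformly. So $h_r$ satisfies (a) and (b) for small $r$. For (c), take $t:=(r,0)$ and $y:=h_r(c-t)=h(c-t)$. Then $h_rR_th_r^{-1}$ sends $y$ to $h(c)$, with derivative
$$Dh(c)\,D\gamma(0)\,Dh(c-t)^{-1}.$$
The trace of this matrix tends to that of $D\gamma(0)$.

Fix such a small $r$. Conditions (a)--(c) are open in the $C^1$ topology. By Lemma \ref{l-entire} in the Appendix, $g_r$ is a $C^1$ limit of elements $g\in\G$ that commute with the translations in $F$. We take $h':=hg$ with $g$ close enough to $g_r$. \qed

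In both proofs below, $\lambda:=\sqrt{1+\varepsilon}$ and $(z_j)_{j\geq1}$ is a dense sequence in $\T^2$. We also fix integers $j(n)\in[1,n]$ taking every positive value infinitely often, and $\Lambda$ is the torsion subgroup of $K$.

\head{Proof of Theorem A.} Let $K:=\T^2$. A stage is a pair $(n,h)$ with $n\geq0$, $h\in\G$ and $\|Dh\|<\lambda$. Its action is $\varphi^h$. Put $a_j:=-2$ for all $j$. We write $(n-1,h)\to(n,h')$ if:
\begin{itemize}
\item[$(\dagger)$] $d_0(h,h')<2^{-n}$, and there are $t\in K$ and $y\in\T^2$ such that $y$ and $\varphi^{h'}_t(y)$ lie within $1/n$ of $h(z_{j(n)})$, while $|\tr D\varphi^{h'}_t(y)-a_{j(n)}|<1/n$.
\end{itemize}
To check $(*)$, choose $\gamma$ as in Example \ref{e-spiral} with $\|Dh\|\,\|D\gamma\|<\lambda$, and apply Lemma \ref{l-step} with $c=z_{j(n)}$ and $C=\emptyset$. We thus have a $(1+\varepsilon)$-bounded scheme.

Apply the Approximation Theorem from the stage $(0,\Id)$. It gives a chain $(n,h_n)$ and a map $f=\varphi_\alpha\in\G$ with the required derivative bound. The $h_n$ converge uniformly to a $\lambda$-bi-Lipschitz homeomorphism $h_\infty$, and $\varphi_t=h_\infty R_th_\infty^{-1}$. Hence $f$ is minimal. Fix $j$, and let $n\to\infty$ along $j(n)=j$. Using $(\dagger)$, property (ii), and compactness of bounded sets of matrices, we obtain:
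\begin{equation}\label{ess}
f\mbox{ has an essential value of trace }a_j\mbox{ at }x_j:=h_\infty(z_j).
\end{equation}
The points $x_j$ are dense.

Let $H$ be a homeomorphism with $Hf=R_\beta H$. Suppose that $H$ or $H^{-1}$ is $C^1$ on a nonempty open set. The image of this set is open, so by Sard's theorem the derivative is invertible somewhere. Thus $H$ is a $C^1$ diffeomorphism on some nonempty open set $V$. Whenever $y$ and $f^m(y)$ lie in $V$, we have
$$Df^m(y)=DH(f^m(y))^{-1}DH(y).$$
So the identity is the only essential value at points of $V$. This contradicts (\ref{ess}).

A continuous invariant metric exists by \cite[Theorem A]{CNP}, or by Theorem D. Suppose that there is a H\"older continuous one. Its distance function is preserved by $f$, hence by every $\varphi_t$. A distance-preserving bijection of a H\"older Riemannian metric is a $C^1$ diffeomorphism (see \cite[Corollary C]{MT}). A continuous action of a Lie group by $C^1$ diffeomorphisms is jointly $C^1$ \cite[Chapter V]{MZ}. Therefore $h_\infty(t)=\varphi_t(h_\infty(0))$ is $C^1$, which we have just excluded. \qed

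\head{Proof of Theorem B.} We now need to use each hyperbolic model infinitely often without multiplying its distortion. We do so by placing its copies on different orbits.

Let $K:=\T\times\{0\}$ and $C_j:=z_j+K$. A stage is a tuple $(n,h,\gamma_1,\ldots,\gamma_n)$, where $h\in\G$, each $\gamma_j$ is a model with $a_j:=\tr D\gamma_j(0)>2$, and
\begin{equation}\label{room}
\|Dh\|<\lambda,\qquad\|Dh(x)\|\,\|D\gamma_j\|<\lambda\quad\mbox{for }x\in C_j,\ j\leq n.
\end{equation}
Its action is the restriction of $\varphi^h$ to $K$. A stage with index $n$ follows one with index $n-1$ if it has the same first $n-1$ models and $(\dagger)$ holds.

Let us check $(*)$ at a stage with index $n-1$. Choose $\gamma_n$ as in Example \ref{e-saddle} with $\|Dh\|\,\|D\gamma_n\|<\lambda$, and put $j:=j(n)$. The inequality $\|Dh(x)\|\,\|D\gamma_j\|<\lambda$ holds on $C_j$, hence on all nearby horizontal circles. Choose $c$ very close to $z_j$, on such a circle and outside $C:=C_1\cup\cdots\cup C_n$. For a finite subgroup $F\subset K$, the set $c+F$ lies on this circle. So Lemma \ref{l-step} applies. For small $\delta$, it gives a map $h'$ that satisfies (\ref{room}) and $(\dagger)$.

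As before, we obtain $f\in\G$ with $\|Df^m\|\leq1+\varepsilon$, and (\ref{ess}) holds on the dense set $X:=\{x_j\}$. The essential value $P$ found at $x_j$ has determinant $1$ and trace greater than $2$, so it has an eigenvalue greater than $1$. Suppose that an invariant field of norms $(N_x)$ is continuous at $x_j$. Passing to the limit in
$$N_{f^{m_k}(y_k)}\big(Df^{m_k}(y_k)v\big)=N_{y_k}(v),$$
we find that $P$ preserves the norm $N_{x_j}$. This is impossible. \qed

For $d>2$, define $\G$ in the same way on $\C^d/\Z^d$, and replace each $h$ by $h\times\Id$. Take $K=\T^d$ in Theorem A and $K=\T\times\{0\}$ in Theorem B, and apply Lemma \ref{l-step} to the projection of $F$ in $\T^2$. The essential values become $P\oplus\Id$, and they occur at all points of $\{x_j\}\times\T^{d-2}$. The rest of both proofs is unchanged.

\section{A further application: knotted fixed sets and proof of Theorem C}

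\subsection{The strategy}

Write the points of $S^d\subset\C\times\C\times\R\times\R^{d-4}$ as $(z,w,u,u')$, and consider the circle action
$$\psi_t(z,w,u,u'):=(e^{6\pi it}z,\ e^{4\pi it}w,\ u,\ u').$$
The involution $\psi_{1/2}$ fixes the unknotted sphere $\{z=0\}$. Near an orbit whose stabilizer has order two, every subgroup of odd order acts freely. This allows us to knot the fixed set of the involution inside a thin tube, without changing the action of a prescribed subgroup of odd order $q$. The modification oscillates $q$ times along the tube. If the tube has radius at most $1/q$, then the derivatives stay bounded. We repeat the operation in infinitely many disjoint tubes.

\subsection{A knotted circle action on $\R^4$}

Smooth periodic maps of $S^4$ with knotted fixed sphere go back to Giffen \cite{Gi}. We use the following form of these examples.

\head{Theorem (Fintushel \cite{Fi}, Pao \cite{Pao})} {\em Let $\kappa\subset S^3$ be a knot and let $k,l\geq2$ be coprime. There is a smooth circle action on the standard $S^4$ with two fixed points, at which the weights are $k$ and $l$ up to sign, and with the following property. The fixed set of the subgroup of order $l$ is a fibered $2$-knot, whose fiber is the punctured $k$-fold cyclic branched cover of $\kappa$.}

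\bigskip

See \cite[\S3]{FSS} for the smooth category and \cite[Theorem 2.2]{FI} for the fibration. We take the trefoil knot, $k=3$ and $l=2$. The branched cover is then $S^3/Q_8$, where $Q_8$ is the quaternion group.

On $\R^4=\C\times\C$, let $\Psi^0_t(z,v):=(e^{6\pi it}z,e^{4\pi it}v)$ and $\sigma:=\Psi^0_{1/2}$, so that $\sigma(z,v)=(-z,v)$. Let $\mu$ be the loop $t\mapsto(e^{2\pi it},0)$, $t\in[0,1]$.

\begin{lemma}\label{l-model}
There is a smooth volume-preserving circle action $\Psi$ on $\R^4$ that equals $\Psi^0$ on $\{|y|\geq1/2\}$ and has the following property. For $\tau:=\Psi_{1/2}$, the set $Y:=\R^4\setminus\Fix(\tau)$ is connected, and there is a homomorphism $\pi_1(Y)\to\Z$ with kernel $Q_8$ that sends $\mu$ to $1$.
\end{lemma}

\noindent{\bf Proof.} Linearize the action on $S^4$ near one fixed point. By the disc theorem, after conjugation by a diffeomorphism of $S^4$, we may assume that the linearizing chart is the stereographic chart centered at that point. Remove the point and apply the inversion $y\mapsto y/|y|^2$, which commutes with $\Psi^0$. We obtain an action on $\R^4$ that equals $\Psi^0$ outside a ball. The removed point lies on the knot. Hence $Y$ is the knot complement and $\mu$ is a meridian, and the fibration gives the homomorphism.

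Average the Euclidean volume form under this action. The result is an invariant volume form that is Euclidean outside the ball and gives the ball its Euclidean volume. By Moser's theorem \cite{Mo}, a compactly supported diffeomorphism carries it to the Euclidean form. We conjugate by this diffeomorphism and then by a homothety. \qed

Put $G_s:=\Psi^0_s\Psi_{-s}$. These are volume-preserving diffeomorphisms supported in $\{|y|\leq1/2\}$, and
\begin{equation}\label{G}
G_{s+1}=G_s,\qquad G_{s+1/2}=\sigma G_s\tau.
\end{equation}

\subsection{Changing the action while keeping a finite subgroup}

Write $v=v_1+iv_2$, and let $\Omega\subset\R^4$ be the set of points $y=(z,v)$ with $v_2>0$ and
$$\varrho(y):=1-|z|^2-v_1^2-v_2^{2/(d-4)}>0.$$
Define $p:\Omega\times\T\times S^{d-5}\to S^d$ by
$$p(y,\theta,\xi):=\big(e^{6\pi i\theta}z,\ e^{4\pi i\theta}\sqrt{\varrho(y)},\ v_1,\ v_2^{1/(d-4)}\xi\big).$$
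This is a double cover of $\{w\neq0,\ u'\neq0\}$, with deck transformation
$$\iota(y,\theta,\xi):=(\sigma y,\theta+1/2,\xi).$$
It carries the translation $\theta\mapsto\theta+t$ to $\psi_t$. On $\{w\neq0\}$, the volume of $S^d$ is the product of $d\arg w$ and the Lebesgue measure in $(z,u,u')$. Using polar coordinates for $u'$, we see that its pullback by $p$ is a constant multiple of $dy\,d\theta\,d\xi$.

Fix a compact set $\Omega_0\subset\Omega$ whose interior meets $\{z=0\}$. Let $B\subset\Omega_0$ be an open ball of radius $r$ whose center $c$ lies in $\{z=0\}$. Its {\em tube} is $T:=p(B\times\T\times S^{d-5})$. Its {\em core} $T'\subset T$ is defined in the same way from the closed concentric ball of radius $r/2$. The map $A(y):=c+ry$ commutes with $\sigma$. Given an odd integer $q\geq1$, put
$$H_\theta:=AG_{q\theta}A^{-1},\qquad\tau_B:=A\tau A^{-1},\qquad\widehat H(y,\theta,\xi):=(H_\theta y,\theta,\xi),\qquad P:=p\circ\widehat H.$$

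\begin{lemma}\label{l-replace}
The map $P:B\times\T\times S^{d-5}\to T$ is a double cover with deck transformation $(y,\theta,\xi)\mapsto(\tau_By,\theta+1/2,\xi)$. The formula
$$\chi_t\big(P(y,\theta,\xi)\big):=P(y,\theta+t,\xi)$$
defines a smooth volume-preserving circle action on $T$ that equals $\psi$ outside $T'$. Moreover, for a constant $L\geq1$ depending only on $\Omega_0$, $\Psi$ and $d$:
\begin{enumerate}
\item[(a)] $\chi_{1/q}=\psi_{1/q}$;
\item[(b)] $d_0(\chi_t,\psi_t)\leq Lr$ for all $t$;
\item[(c)] if $rq\leq1$, then $\|D\chi_t\|\leq L$ for all $t$;
\item[(d)] $P(y,\theta,\xi)$ is fixed by $\chi_{1/2}$ if and only if $\tau_By=y$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Since $q$ is odd, (\ref{G}) gives
$$H_{\theta+1/q}=H_\theta,\qquad H_{\theta+1/2}=\sigma H_\theta\tau_B.$$
By the second identity, $\widehat H^{-1}\iota\widehat H$ is the stated deck transformation. It commutes with translations in $\theta$, so $\chi$ is well defined. The map $\widehat H$ preserves volume and is the identity above $T\setminus T'$, which gives the first assertions about $\chi$.

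In the coordinates given by $p$, the map $\chi_t$ is
$$(y,\theta,\xi)\mapsto(H_{\theta+t}H_\theta^{-1}y,\ \theta+t,\ \xi).$$
This yields (a). It also yields (b), since $y$ moves by at most $2r$.

For (c), we have $\|D_yH_\theta\|=\|DG_{q\theta}\|$ and $|\partial_\theta H_\theta|\leq rq\max|\partial_sG_s|$, and likewise for the inverse maps. Thus, if $rq\leq1$, the derivatives of $\widehat H^{\pm1}$ are bounded independently of $c$, $r$ and $q$. The derivative of $p$ and its inverse are bounded on $\Omega_0\times\T\times S^{d-5}$, and (c) follows.

Finally, $\chi_{1/2}P(y,\theta,\xi)=P(\tau_By,\theta,\xi)$, and $P$ is injective for fixed $\theta$ and $\xi$. This proves (d). \qed

Choose pairwise disjoint closed balls in $\Omega_0$, with centers $c_n\in\{z=0\}$ and radii $\bar r_n\to0$. Let $K:=\T$, let $\Lambda$ be the subgroup of elements of odd order, and let $\G$ be the group of volume-preserving $C^\infty$ diffeomorphisms of $S^d$.

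A stage is a finite list $(q_1,r_1),\ldots,(q_n,r_n)$, where $q_i$ is odd and $0<r_i\leq\min\{\bar r_i,1/q_i\}$. Let $T_i$ be the tube of the ball $B_i$ with center $c_i$ and radius $r_i$. The action of the stage is given by Lemma \ref{l-replace} on each $T_i$, and by $\psi$ elsewhere. We write $s\to s'$ if $s'$ is obtained by adding one pair to $s$.

The tubes are disjoint and invariant, so all these actions have derivatives bounded by $L$. To check $(*)$, take $q_{n+1}:=|F|$ and $r_{n+1}$ small, and use (a) and (b). The Approximation Theorem, applied from the empty list, gives a bounded $f=\varphi_\alpha\in\G$ as close to the identity as we wish, with $\alpha$ irrational. The limit action $\varphi$ is given by Lemma \ref{l-replace} on infinitely many tubes $T_n$, and it equals $\psi$ outside their cores $T'_n$.

\subsection{The obstruction}

Let $W:=S^d\setminus\Fix(\varphi_{1/2})$.

\begin{lemma}\label{l-bundles}
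For some finite group $Q$, there are infinitely many pairwise nonisomorphic principal $Q$-bundles over $W$.
\end{lemma}

\noindent{\bf Proof.} The loop $\mu^3$ is the orbit loop $t\mapsto\Psi_t(1,0)$, so it is central in $\pi_1(Y)$. By Lemma \ref{l-model}, the group $Q:=\pi_1(Y)/\langle\mu^3\rangle$ has order $24$ and contains $Q_8$. The image $a$ of $\mu$ has order $3$. We identify the group of cube roots of unity with $\langle a\rangle$ by $e^{2\pi i/3}\mapsto a$.

\medskip

\noindent{\em Two bundles over $Y$.} Let $Z$ and $Z'$ be the principal $Q$-bundles over $Y$ whose holonomies are, respectively, the quotient map and the composition $\pi_1(Y)\to\Z\to\langle a\rangle$. Both holonomies send $\mu$ to $a$. The first has nonabelian image and the second has cyclic image. This remains true over the part of $Y$ in the open unit ball, whose inclusion in $Y$ is a homotopy equivalence.

The fundamental group of $O:=\{|y|>1/2,\ z\neq0\}$ is generated by $\mu$. Hence, over $O$, we may identify both bundles with the cube-root bundle $\{(y,\zeta):\zeta^3=z\}$, with structure group extended to $Q$.

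Lift the flow $\Psi$ to the covering spaces $Z$ and $Z'$. All its orbit loops are freely homotopic to $\mu^3$, so they have trivial holonomy. The lifts are therefore circle actions, and they commute with $Q$. Over $O$ they are given by $(y,\zeta)\mapsto(\Psi^0_ty,e^{2\pi it}\zeta)$, by uniqueness of lifts. At $t=1/2$ we obtain, on each bundle, an involution $\widetilde\tau$ that covers $\tau$ and equals $(y,\zeta)\mapsto(\sigma y,-\zeta)$ over $O$.

\medskip

\noindent{\em Two bundles over each tube.} Transport $Z$ to $B_n\setminus\Fix(\tau_{B_n})$ by the map $A$, take the product with $\T\times S^{d-5}$, and divide by the free involution
$$(e,\theta,\xi)\mapsto(\widetilde\tau e,\theta+1/2,\xi).$$
By Lemma \ref{l-replace}, the result is a principal $Q$-bundle $Z_n$ over $W\cap T_n$. Define $Z'_n$ in the same way from $Z'$.

Let $E_0$ be the cube-root bundle of the coordinate $z$ over $S^d\setminus\{z=0\}$, extended to $Q$. Above $T_n\setminus T'_n$ we have $P=p$. There, both $Z_n$ and $Z'_n$ are identified with $E_0$ by
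$$\big((y,\zeta),\theta,\xi\big)\longmapsto\big(p(Ay,\theta,\xi),\ r_n^{1/3}e^{2\pi i\theta}\zeta\big).$$
Indeed, the cube of the last entry is the first coordinate of $p(Ay,\theta,\xi)$, and the formula is unchanged by $(y,\zeta,\theta)\mapsto(\sigma y,-\zeta,\theta+1/2)$.

\medskip

\noindent{\em Gluing.} The cores accumulate only on $\{z=0\}$. Hence
$$W_*:=S^d\setminus\Big(\{z=0\}\cup\bigcup_nT'_n\Big)$$
is open. Together with the disjoint open sets $W\cap T_n$, it covers $W$. For each $k\geq1$, we may therefore glue a bundle $E_k$ over $W$ from $E_0$ over $W_*$, from $Z_k$ over $W\cap T_k$, and from $Z'_n$ over $W\cap T_n$ for $n\neq k$.

Restrict $E_k$ to a slice $\{\theta,\xi\mbox{ constant}\}$ of $W\cap T_n$. Its holonomy group there is nonabelian if and only if $n=k$. So the $E_k$ are pairwise nonisomorphic. \qed

\head{End of the proof of Theorem C.} Suppose that a homeomorphism $H:S^d\to N$ conjugates $f^k$, $k\neq0$, to an isometry. Since $k\alpha$ is irrational, $\varphi_{1/2}$ is a uniform limit of powers of $f^k$. Thus $H\varphi_{1/2}H^{-1}$ preserves distances, and it is smooth by the Myers-Steenrod theorem. Its fixed set is a finite disjoint union of closed smooth submanifolds. Removing a tubular neighborhood of this set, we see that $H(W)$ has the homotopy type of a compact manifold with boundary. Such a space has finitely many components, each with finitely generated fundamental group. It therefore carries only finitely many principal $Q$-bundles, contrary to Lemma \ref{l-bundles}. \qed

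\begin{remark}
{\em The same argument applies to $f\times\Id$ on $S^d\times\T$, with $W\times\T$ in place of $W$. Since $f$ lies in the continuous flow $\varphi$, the time-one map of its suspension is topologically conjugate to $f\times\Id$. Hence, in every dimension at least $6$, there is a smooth volume-preserving flow on a closed manifold that has bounded derivatives and is not topologically conjugate to a flow of isometries.}
\end{remark}

\section{Proof of the Approximation Theorem and of Theorem D}

\subsection{The limit of a scheme}\label{s-approx}

Fix a complete metric on $\G$. We construct stages $s_n$, elements $\alpha_n\in\Lambda$, and open sets $U_n\subset\G$ and $V_n\subset K$, such that
$$f_n:=\varphi^n_{\alpha_n}\in U_n,\qquad\alpha_n\in V_n.$$
We begin with $\alpha_0:=0$, $V_0:=K$, and the interior $U_0$ of $U$.

Assume that step $n-1$ is complete. Apply $(*)$ to $s_{n-1}$, with $F=\langle\alpha_{n-1}\rangle$ and $\delta=2^{-n}$, to obtain $s_n$. Since $\varphi^n_{\alpha_{n-1}}=f_{n-1}$, the open set
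$$V:=\{\beta\in V_{n-1}:\varphi^n_\beta\in U_{n-1}\}$$
is nonempty. Choose $\eta\in(0,1/n)$ such that $d_1(\varphi^n_t,\varphi^n_{t'})<1/(2n)$ whenever $t$ and $t'$ are $\eta$-close.

The set $V$ contains an element whose positive multiples are dense in $K$. Hence there are an integer $N$ and a nonempty open set $V_n$, of diameter less than $1/n$ and with closure in $V$, such that $\{\beta,2\beta,\ldots,N\beta\}$ is $\eta$-dense for all $\beta\in V_n$. Choose $\alpha_n\in V_n\cap\Lambda$. Then $f_n\in U_{n-1}$. Finally, choose an open neighborhood $U_n$ of $f_n$, of diameter less than $1/n$ and with closure in $U_{n-1}$, such that
\begin{equation}\label{shadow}
d_1(g^m,f_n^m)<\frac1{2n}\qquad\mbox{for }g\in U_n,\ 1\leq m\leq N.
\end{equation}
This completes step $n$.

The maps $f_n$ converge in $\G$ to some $f\in\bigcap U_n$, and the $\alpha_n$ converge to some $\alpha\in\bigcap V_n$. The multiples of $\alpha$ are dense. The actions $\varphi^n$ converge uniformly on $K\times M$, so their limit $\varphi$ is a continuous action, and $f=\varphi_\alpha$.

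For each $m\in\Z$, the maps $f_n^m=\varphi^n_{m\alpha_n}$ converge to $f^m$ in the $C^1$ topology. This gives (i). Given $n$ and $t$, take the numbers $N$ and $\eta$ of step $n$, and choose $m\in[1,N]$ such that $m\alpha_n$ is $\eta$-close to $t$. Then (\ref{shadow}), applied to $g=f$, gives (ii). \qed

\subsection{Centers and proof of Theorem D}

The space of inner products on $\R^d$ carries a proper CAT(0) metric that is invariant under $\mathrm{GL}(d,\R)$. Every nonempty bounded subset has a {\em center}, namely the center of the unique smallest closed ball containing it. The center is equivariant under isometries and continuous for the Hausdorff distance \cite[\S4.1]{CNP}.

Let $g_0$ be the metric of $M$, and let $g(x)$ be the center of
$$S_x:=\{((f^m)^*g_0)(x):m\in\Z\}.$$
These sets contain $g_0(x)$ and have uniformly bounded diameter, so $g$ is uniformly equivalent to $g_0$. Pullback by $Df(x)$ maps $S_{f(x)}$ isometrically onto $S_x$, so $g$ is invariant. Restricting to $|m|\leq N$ gives continuous fields $g_N$. They converge pointwise to $g$, because each $S_x$ is precompact. By Baire's theorem, $g$ is continuous at every point of a dense $G_\delta$ set.

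Suppose now that $f$ has a dense orbit. Its iterates are equicontinuous, so it is minimal. Following \cite[\S4.3.3]{CNP}, read $g$ in a chart and consider
$$\mathrm{osc}(x):=\limsup_{y,z\to x}\mathrm{dist}\big(g(y),g(z)\big).$$
A change of chart, or an application of $f$, acts on $g(y)$ by a matrix that depends continuously on $y$. Since $g$ is bounded, this does not change the oscillation. Thus each set $\{\mathrm{osc}<\eta\}$, $\eta>0$, is well defined, open, invariant and nonempty. By minimality it is all of $M$, so $g$ is continuous.

The closure of $\{f^m\}$ is a compact abelian group acting transitively, hence simply transitively, on $M$. It is homeomorphic to $M$, so it is a torus. This identifies $M$ with $\T^d$ and $f$ with a translation. The length distance of $g$ is bi-Lipschitz equivalent to that of $g_0$. It lifts to a translation-invariant proper geodesic distance on $\R^d$ that induces the usual topology. Its closed balls about the origin satisfy
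$$B_r=B_{r/n}+\cdots+B_{r/n}\qquad(n\mbox{ terms}).$$
By the Shapley-Folkman lemma, the Euclidean Hausdorff distance from this sum to its convex hull is at most $d$ times the Euclidean diameter of $B_{r/n}$. This tends to zero, so every $B_r$ is convex. It follows that $B_r=nB_{r/n}$, and hence that $B_r=rB_1$ for all $r>0$. The distance therefore comes from a norm, and the identification of $M$ with $\T^d$ is bi-Lipschitz. \qed

\appendix
\section{Appendix. Approximation by entire maps}

Approximation of Hamiltonian maps by compositions of shears is a known device; see Berger and Turaev \cite{BT} for much stronger results. We only need the following equivariant statement, where $\G$ is the group of \S2.

\begin{lemma}\label{l-entire}
Let $E$ be a smooth function on $\T^2$ that is invariant under a finite group $F$ of translations. Then the time-one map of its Hamiltonian flow is a $C^1$ limit of elements of $\G$ that commute with $F$.
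\end{lemma}

\noindent{\bf Proof.} The Fourier series of $E$ converges in $C^\infty$, and each of its terms is $F$-invariant. So we may assume that $E=E_1+\cdots+E_k$, where each $E_i(x)=a_i\cos(2\pi\,\ell_i\cdot x+b_i)$, $\ell_i\in\Z^2$, is $F$-invariant. The flow of $E_i$ preserves $\ell_i\cdot x$, so it has the form
$$\Phi^i_t(x)=x+t\,a_i'\sin(2\pi\,\ell_i\cdot x+b_i)\,\ell_i^\perp,\qquad a_i'\in\R.$$
These maps belong to $\G$ and commute with $F$. By the Lie product formula, $(\Phi^1_{1/N}\cdots\Phi^k_{1/N})^N$ converges to the time-one map of $E$. The same formula, applied to the tangent flows on compact subsets of the tangent bundle, gives convergence of the derivatives. \qed

\begin{small}
\begin{thebibliography}{99}

\bibitem{AK} D.~V. Anosov and A.~B. Katok. New examples in smooth ergodic theory. Ergodic diffeomorphisms. {\em Trudy Moskov. Mat. Ob\v{s}\v{c}.} {\bf 23} (1970).

\bibitem{At} G. Atkinson. A class of transitive cylinder transformations. {\em J. London Math. Soc.} {\bf 17} (1978).

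\bibitem{Be} V.~N. Berestovskii. Homogeneous manifolds with intrinsic metric I. {\em Siberian Math. J.} {\bf 29} (1988).

\bibitem{BT} P. Berger and D. Turaev. Generators of groups of Hamiltonian maps. Preprint (2022).

\bibitem{Bi} R.~H. Bing. A homeomorphism between the 3-sphere and the sum of two solid horned spheres. {\em Ann. of Math.} {\bf 56} (1952).

\bibitem{CH} E. Calabi and P. Hartman. On the smoothness of isometries. {\em Duke Math. J.} {\bf 37} (1970).

\bibitem{CNP} D. Coronel, A. Navas and M. Ponce. On bounded cocycles of isometries over a minimal dynamics. {\em J. Mod. Dyn.} {\bf 7} (2013). Numbering refers to the arXiv version of 2011.

\bibitem{FH} A. Fathi and M.~R. Herman. Existence de diff\'eomorphismes minimaux. {\em Ast\'erisque} {\bf 49} (1977).

\bibitem{Fi} R. Fintushel. Locally smooth circle actions on homotopy 4-spheres. {\em Duke Math. J.} {\bf 43} (1976), 63--70.

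\bibitem{FSS} R. Fintushel, R.~J. Stern and N. Sunukjian. Exotic group actions on simply connected smooth 4-manifolds. {\em J. Topol.} {\bf 2} (2009); arXiv:0902.0963.

\bibitem{FrHe} M.~H. Freedman and Z.-X. He. Factoring the logarithmic spiral. {\em Invent. Math.} {\bf 92} (1988).

\bibitem{FI} M. Fukuda and M. Ishikawa. Distinguishing 2-knots admitting circle actions by fundamental groups. arXiv:2304.06276.

\bibitem{Gh} \'E. Ghys. Riemannian foliations: examples and problems. Appendix E in P. Molino, {\em Riemannian Foliations}, Birkh\"auser (1988).

\bibitem{Gi} C.~H. Giffen. The generalized Smith conjecture. {\em Amer. J. Math.} {\bf 88} (1966).

\bibitem{He} M.~R. Herman. Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations. {\em Publ. Math. IH\'ES} {\bf 49} (1979), 5--233.

\bibitem{Ke} M. Kellum. Uniformly quasi-isometric foliations. {\em Ergodic Theory Dynam. Systems} {\bf 13} (1993).

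\bibitem{Ko} B. Kolev. Sous-groupes compacts d'hom\'eomorphismes de la sph\`ere. {\em Enseign. Math.} {\bf 52} (2006).

\bibitem{MT} V.~S. Matveev and M. Troyanov. The Myers-Steenrod theorem for Finsler manifolds of low regularity. {\em Proc. Amer. Math. Soc.} {\bf 145} (2017); arXiv:1605.03850.

\bibitem{MZ} D. Montgomery and L. Zippin. {\em Topological Transformation Groups}. Interscience (1955).

\bibitem{Mo} J. Moser. On the volume elements on a manifold. {\em Trans. Amer. Math. Soc.} {\bf 120} (1965).

\bibitem{Pal} R.~S. Palais. $C^1$ actions of compact Lie groups on compact manifolds are $C^1$-equivalent to $C^\infty$ actions. {\em Amer. J. Math.} {\bf 92} (1970).

\bibitem{Pao} P.~S. Pao. Non-linear circle actions on the 4-sphere and twisting spun knots. {\em Topology} {\bf 17} (1978), 291--296.

\bibitem{Su} D. Sullivan. On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions. In {\em Riemann Surfaces and Related Topics}, Ann. of Math. Studies {\bf 97} (1981).

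\bibitem{Tu} P. Tukia. On quasiconformal groups. {\em J. Analyse Math.} {\bf 46} (1986).

\end{thebibliography}
\end{small}

\end{document}
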